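\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp bounds on wavepacket spreading]
{Sharp dynamical bounds on wavepacket spreading for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Kiselev and Last showed that, on time average, a small fixed portion of a wavepacket stays within a length scale defined by solutions at real energies. We prove, for arbitrary self-adjoint Jacobi matrices, that this scale and its iterates confine the whole wavepacket, without time averaging. The constant in front of the spectral measure and the range of times are both optimal. This yields upper bounds on all moments of the position operator, and a necessary and sufficient condition for sub-ballistic motion. We also determine the time-averaged probability of every single site, up to universal constants, in terms of solutions at real energies.
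\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum particle on a lattice, with self-adjoint Hamiltonian $H$ and a finitely supported initial state $\psi$. We ask where the wavepacket $e^{-iHt}\psi$ is located, and how this can be read off from the spectral measure of $\psi$ and the solutions of $Hu=Eu$ at real energies $E$. Lower bounds on the spreading in such terms begin with Guarneri \cite{Gu} and are well developed; see, for example, \cite{DT1,DT2,GKT,KL,La} and the heuristic discussion in \cite{KKKG}.

A general upper bound of this kind was found by Killip, Kiselev and Last \cite{KKL}. It is time-averaged and controls only a small portion of the wavepacket, so it gives no bound on moments. Later upper bounds reach the whole wavepacket by using different input. Damanik and Tcheremchantsev \cite{DT3,DT4} use transfer matrices at complex energies. Their estimate needs no averaging in \cite{DT4}, but it assumes a bounded potential and loses a factor $t^4$. Breuer, Last and Strauss \cite{BLS} use eigenvalue spacings of finite boxes, again with a loss of powers of the time. Such losses do not affect the exponent of the fastest part of the wavepacket, which is now known exactly for the Fibonacci Hamiltonian \cite{DGY}. They do matter for the bulk of the wavepacket and for individual moments. Our aim is to show that solutions at real energies control the whole wavepacket with no such loss.

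We work with Jacobi matrices
\begin{equation}\label{jacobi}
(Hu)(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n)
\end{equation}
on $\ell^2(\Z)$ or, with the boundary condition $u(0)=0$, on $\ell^2(\Z_+)$, where $\Z_+=\{1,2,\dots\}$. The coefficients are real and $a(n)\neq0$. Our only standing assumption is that each infinite end is in the limit point case. The half-line operator is called $H_+$, and $\mu^+$ is its spectral measure for the vector $\delta_1$. When discussing $H_+$ we put $a(n)=1$, $b(n)=0$ for $n\le0$. A \emph{solution at energy} $z\in\C$ is any sequence on $\Z$ that satisfies the difference equation $Hu=zu$.

Sequences will be regarded as step functions, $\phi(x)=\phi(n)$ for $n-1<x\le n$, and we write
\[
\|\phi\|_I^2=\int_I|\phi(x)|^2\,dx,\qquad \|\phi\|_L=\|\phi\|_{(0,L)}.
\]
Let $k(m,\cdot\,;z)$ be the solution with $k(m,m;z)=0$ and $a(m)k(m,m+1;z)=1$. Thus $u_0(\cdot,z)=k(0,\cdot\,;z)$ is the Dirichlet solution. For a bounded interval $I$, set
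\begin{equation}\label{D}
D_I(z)=\Big(\iint_{x,s\in I,\ x<s}|k(x,s;z)|^2\,dx\,ds\Big)^{1/2}.
\end{equation}
Then $D_I^2$ is the Gram determinant on $I$ of two solutions with Wronskian $1$; see \eqref{gram}. For real $E$, one may think of $D_I(E)$ as the shortest dwell time in $I$: it is the least ratio of the mass in $I$ to the probability current, over all solutions at energy $E$.

The function $x'\mapsto D_{(x,x')}(E)$ is continuous, and it increases strictly once it is positive. It tends to infinity because some solution is not square summable. Hence, given $E\in\R$ and $T>0$, there is a unique point $x^+=x^+(E,T)$ with
\begin{equation}\label{plus}
D_{(x,x^+)}(E)=T.
\end{equation}
On the whole line we define $x^-$ similarly, by $D_{(x^-,x)}(E)=T$. Let $L_T^N(E)$ be the point reached from $0$ after $N$ applications of $x\mapsto x^+$. The first of these, $L_T(E)=L_T^1(E)$, is the scale denoted $L^+_{1/T}(E)$ in \cite{KKL}. With $\langle A\rangle_T=\frac2T\int_0^\infty e^{-2t/T}A(t)\,dt$, Theorem~1.1 of \cite{KKL} states that
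\begin{equation}\label{kkl}
\big\langle\|e^{-iH_+t}\delta_1\|_L^2\big\rangle_T\ge C\,\mu^+(\{E\mid L_T(E)\le L\})
\end{equation}
for a small universal constant $C>0$.

Our first theorem removes the average and replaces $C$ by $1$.

\begin{theorem}\label{main}
Let $T>0$, let $L,N\ge1$ be integers, and let $S=\{E\mid L_T^N(E)\le L\}$. For every $t$ with $v=|t|/(NT)<1$,
\begin{equation}\label{maineq}
\|e^{-iH_+t}\delta_1\|_{(L,\infty)}\le\mu^+(\R\setminus S)^{1/2}+\varepsilon_N(v),
\qquad \varepsilon_N(v)=6\,v^{\,c(1-v)^3N},
\end{equation}
where $c>0$ is a universal constant. In particular,
\begin{equation}\label{mainin}
\|e^{-iH_+t}\delta_1\|_L^2\ge\mu^+(S)-2\varepsilon_N(v).
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. For $N=1$, the set $S$ is the one in \eqref{kkl}, and the error is bounded by a power of $|t|/T$. For fixed $v<1$ the error is exponentially small in $N$. So the times needed to cross successive intervals add up.\\
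2. The range $v<1$ and the coefficient $1$ of $\mu^+(S)$ are optimal. The exponent of $v$ has the correct order in $N$, but we have not found the best value of $c$. Some additive error is necessary, since \eqref{kkl} becomes false if the average is replaced by the value at a time $t\ll T$. Examples are given in Section~5.
\medskip

Because the error can be made very small, we can bound the moments
\[
M_p(t)=\sum_{n\ge1}n^p\,|(e^{-iH_+t}\delta_1)(n)|^2 .
\]

\begin{corollary}\label{mom}
Suppose that $A=\sup|a(n)|<\infty$, and let $p>0$.
\begin{enumerate}
\item[i)] There is $C=C(p,A)$ such that, for $t\ge2$ and every integer $N\ge C\log t$,
\[
M_p(t)\le C\int L^N_{2t/N}(E)^p\,d\mu^+(E).
\]
\item[ii)] $M_p(t)=o(t^p)$ as $t\to\infty$ if and only if $L_T(E)/T\to0$ in $\mu^+$-measure as $T\to\infty$.
\end{enumerate}
\end{corollary}

\noindent{\it Remark.} Simon \cite{Si} proved that pure point spectrum rules out ballistic motion. Part ii) gives the exact condition for $H_+$, and it involves only the scale of \cite{KKL}. In part i), by contrast, the iterated scale cannot be replaced by $L_t(E)$; see Section~5.
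\medskip

Theorem~\ref{main} is one-sided. One would like a bound that is matched by a lower bound for every operator, and preferably at every site. For time averages this can be achieved. Define
\begin{equation}\label{Z}
Z_I(E,T)=1+\sum_{j\ge1}\Big(\frac2{T^2}\Big)^j
\int\limits_{\substack{x_1<\dots<x_{2j}\\ x_1,\dots,x_{2j}\in I}}\
\prod_{l=1}^jk(x_{2l-1},x_{2l};E)^2\,dx_1\cdots dx_{2j}.
\end{equation}
This is a finite sum of nonnegative terms, beginning with $1+2D_I(E)^2/T^2$. For integers $n$, put
\[
w_n(E,T)=\|k(n,\cdot\,;E)\|^2_{(n,n^+)},\qquad\text{so that}\quad w_0=\|u_0(\cdot,E)\|^2_{L_T(E)}.
\]
The notation $X\asymp Y$ means that $C^{-1}Y\le X\le CY$ with a universal constant $C$.

\begin{theorem}\label{two}
For every $H_+$, all $T,L>0$ and every site $n\ge1$,
\begin{align}
\big\langle|(e^{-iH_+t}\delta_1)(n)|^2\big\rangle_T
&\asymp\frac1T\int_\R\frac{w_n(E,T)}{w_0(E,T)\,Z_{(0,n^+)}(E,T)}\,dE,\label{site}\\
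\big\langle\|e^{-iH_+t}\delta_1\|^2_{(L,\infty)}\big\rangle_T
&\asymp T\int_\R\frac{dE}{w_0(E,T)\,Z_{(0,L^+)}(E,T)},\label{out}\\
\big\langle\|e^{-iH_+t}\delta_1\|^2_L\big\rangle_T
&\asymp\int\min\bigg\{1,\frac{\|u_0(\cdot,E)\|^2_L}{\|u_0(\cdot,E)\|^2_{L_T(E)}}\bigg\}\,d\mu^+(E).\label{in}
\end{align}
\end{theorem}

\noindent{\it Remarks.} 1. The points $n^+$ and $L^+$ depend on $E$ and $T$ through \eqref{plus}. Summing \eqref{site} against $n^p$ determines every time-averaged moment, up to constants that do not even depend on $p$.\\
2. The integrand in \eqref{in} equals $1$ when $L_T(E)\le L$, so the lower bound in \eqref{in} contains \eqref{kkl}. The upper bound in \eqref{in} is a consequence of Theorem~1.3 of \cite{KKL}. What is new there is that it can always be reversed.
\medskip

Both theorems have whole-line versions. We write $P_S$ for the spectral projections of $H$.

\begin{theorem}\label{line}
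Let $H$ be the operator \eqref{jacobi} on $\ell^2(\Z)$, and let $T>0$.
\begin{enumerate}
\item[i)] Let $L_1<n_1\le n_2<L_2$ be integers, and let $\psi$ be a unit vector supported on the sites $n_1,\dots,n_2$. Let $S$ be a Borel set such that, for every $E\in S$, each of $(L_1,n_1)$ and $(n_2-1,L_2)$ contains $N$ disjoint open intervals $J$ with $D_J(E)\ge T$. If $v=|t|/(NT)<1$, then
\[
\|e^{-iHt}\psi\|_{\R\setminus(L_1,L_2)}\le\|P_{\R\setminus S}\psi\|+\varepsilon_N(v).
\]
\item[ii)] Let $w^-(E,T)=\|k(1,\cdot\,;E)\|^2_{(0^-,0)}$. For every $n\ge1$,
\[
\big\langle|(e^{-iHt}\delta_1)(n)|^2\big\rangle_T
\asymp\frac1{T^3}\int_\R\frac{w^-(E,T)\,w_n(E,T)}{Z_{(0^-,n^+)}(E,T)}\,dE.
\]
The sites $n<1$ are covered by reflection.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. The comparison of real and complex energies on a single interval is due to Jitomirskaya and Last \cite{JL} and, in the form used here, to \cite{KKL}; see also \cite{DT2} and, for canonical systems, Reiffenstein \cite{Re}. Partitions into intervals of equal Gram determinant are used by Langer, Reiffenstein and Woracek \cite{LRW} to study eigenvalue densities. They determine the \emph{logarithm} of an entry of the fundamental solution up to universal factors, whereas Theorem~\ref{two} requires this precision for the Green function itself. For a light cone built from the energy-independent quantity $\sum|a(n)|^{-1}$, see \cite{MKSI}. Our way of removing the time average is modelled on the maximum power transfer theorem of circuit theory.

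Section~2 studies the flux of a solution across an interval. Theorems~\ref{main} and \ref{line}\,i) are proved in Section~3, and Theorems~\ref{two} and \ref{line}\,ii) in Section~4. Section~5 contains the proof of Corollary~\ref{mom} and the examples. Section~6 records a consequence in higher dimensions.

\section{Bounds on the flux}

Throughout, $y=\Im z>0$. The Wronskian
\[
W(f,u)=a(n)\big(f(n)u(n+1)-f(n+1)u(n)\big)
\]
of two solutions at energy $z$ is independent of $n$, and $f(m)u(n)-f(n)u(m)=W(f,u)k(m,n;z)$. Lagrange's identity therefore gives
\begin{equation}\label{gram}
\|f\|_I^2\|u\|_I^2-|\langle f,u\rangle_I|^2=|W(f,u)|^2D_I(z)^2 .
\end{equation}

For $n-1<x\le n$, set
\[
p_f(x)=a(n-1)f(n-1)-(x-n+1)(z-b(n))f(n).
\]
In particular, $p_f(n)=-a(n)f(n+1)$. We call $(f(x),p_f(x))$ the \emph{data} of $f$ at $x$, and use the same definition at real energies. The data determine $f$, the solution with given data is a polynomial in $z$ at each site, and $W(f,u)=p_f(x)u(x)-f(x)p_u(x)$. The \emph{flux} at $x$ is the Hermitian form
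\[
F_x(f)=\Im\big(p_f(x)\overline{f(x)}\big).
\]
At an integer $n$, both its value and its right limit equal $a(n)\Im(f(n)\overline{f(n+1)})$. So it is continuous in $x$, and differentiation gives
\begin{equation}\label{green}
F_x(f)-F_{x'}(f)=y\|f\|^2_{(x,x')},\qquad x<x'.
\end{equation}
As a form in the data, $F_x$ has determinant $-1/4$. Hence its polarization satisfies
\begin{equation}\label{det}
F_x(f)F_x(u)-|F_x(f,u)|^2=-\tfrac14|W(f,u)|^2 .
\end{equation}

Let $u_\pm$ be nonzero solutions that are square summable at $\pm\infty$. By limit point theory (see, e.g., \cite{Te}),
\begin{equation}\label{weyl}
F_x(u_+)=y\|u_+\|^2_{(x,\infty)},\qquad F_x(u_-)=-y\|u_-\|^2_{(-\infty,x)}.
\end{equation}
For $H_+$ we take $u_-=u_0(\cdot,z)$ instead. The second formula then holds for $x\ge0$, with $(0,x)$ in place of $(-\infty,x)$.

Let $I=(x,x')$ contain an integer, so that $D_I(z)>0$. The quantity that governs the decay of the flux is
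\[
d_I(z)=\arsinh\big(yD_I(z)\big).
\]
This is shown by the following version of the classical Weyl disc computation.

\begin{lemma}\label{diag}
There is a basis $e_1,e_2$ of solutions with $|W(e_1,e_2)|=1$ such that, for $f=\alpha_1e_1+\alpha_2e_2$ and $d=d_I(z)$,
\begin{equation}\label{diageq}
2F_x(f)=e^{d}|\alpha_1|^2-e^{-d}|\alpha_2|^2,\qquad
2F_{x'}(f)=e^{-d}|\alpha_1|^2-e^{d}|\alpha_2|^2 .
\end{equation}
In particular, $F_{x'}(f)\le e^{-2d}F_x(f)$ for every solution $f$.
\end{lemma}

\begin{proof}
Diagonalize $F_{x'}$ with respect to the inner product $\langle\cdot,\cdot\rangle_I$, and normalize so that $\|e_1\|_I^2=\|e_2\|_I^2=D_I(z)$. Then $|W(e_1,e_2)|=1$ by \eqref{gram}. By \eqref{det}, we can order the basis so that $2F_{x'}$ has diagonal entries $e^{-d},-e^d$ for some real $d$. By \eqref{green}, $2F_x$ is diagonal with entries $e^{-d}+2yD_I(z)$ and $-e^d+2yD_I(z)$. Their product is $-1$, again by \eqref{det}. This forces $\sinh d=yD_I(z)$, and \eqref{diageq} follows.
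\end{proof}

We now pass to real energies. Given $E\in\R$ and a solution $f$ at energy $z$, let $f^x$ be the solution at energy $E$ that has the same data at $x$ as $f$. Since $k(x,\cdot\,;E)$ has data $(0,-1)$ at $x$,
\begin{equation}\label{fx}
f^x(s)=f(x)\,\vartheta_x(s)-p_f(x)\,k(x,s;E),
\end{equation}
where $\vartheta_x$ is the real solution with data $(1,0)$. Part i) of the next lemma is the variation of parameters estimate of \cite{KKL}.

\begin{lemma}\label{vp}
For $I=(x,x')$, $E\in\R$ and $T>0$:
\begin{enumerate}
\item[i)] $\|f^x\|_I\le\big(1+|z-E|D_I(E)\big)\|f\|_I$;
\item[ii)] $\cosh 2d_I(E+i/T)=Z_I(E,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m-1<r\le m$ we have $f^r(m)=f(m)$ and
\[
a(m-1)f^r(m-1)=a(m-1)f(m-1)-(r-m+1)(z-E)f(m).
\]
As $a(m-1)k(m,m-1;E)=-1$, it follows that
\begin{equation}\label{der}
\partial_rf^r(s)=(z-E)\,k(r,s;E)f(r).
\end{equation}
There are no jumps at the integers, because $f^m$ and $f^{m+0}$ both agree with $f$ at the sites $m$ and $m+1$. Since $f^s(s)=f(s)$,
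\[
f(s)=f^x(s)+(z-E)\int_x^sk(r,s;E)f(r)\,dr .
\]
The integral operator has Hilbert--Schmidt norm $D_I(E)$ on $L^2(I)$, which proves i).

Now let $z=E+iy$ with $y=1/T$. By \eqref{der} and \eqref{fx},
\[
\partial_r|f^r(s)|^2=2\Re\big(iy\,k(r,s;E)f(r)\overline{f^r(s)}\big)=-2y\,k(r,s;E)^2F_r(f).
\]
Apply this to $f=k(s_0,\cdot\,;z)$. Then $f^{s_0}=k(s_0,\cdot\,;E)$, and $F_r(f)=-y\|f\|^2_{(s_0,r)}$ for $r>s_0$. Integration from $s_0$ to $s>s_0$ gives
\[
|k(s_0,s;z)|^2=k(s_0,s;E)^2+2y^2\iint\limits_{s_0<q<r<s}|k(s_0,q;z)|^2\,k(r,s;E)^2\,dq\,dr .
\]
Iterate this identity. The process terminates, since $k$ vanishes when its two arguments belong to the same site. Integrating the result over $s_0<s$ in $I$, we get $1+2y^2D_I(z)^2=Z_I(E,T)$. This is ii).
\end{proof}

\begin{proposition}\label{dprop}
The function $d_I$ has the following properties.
\begin{enumerate}
\item[i)] If $I_1,\dots,I_N\subset I$ are disjoint intervals, then $d_I(z)\ge\sum_jd_{I_j}(z)$.
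\item[ii)] For $z,\zeta$ in the upper half-plane,
$\displaystyle d_I(z)\ge\frac{\Im z\,\Im\zeta}{|z-\bar\zeta|^2}\,d_I(\zeta)$.
\item[iii)] $\arsinh\big(yD_I(E)\big)\le d_I(E+iy)\le yD_I(E)$ for $E\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use Lemma~\ref{diag} on each $I_j$ and \eqref{green} on the gaps. This gives $F_{x'}(f)\le\exp(-2\sum d_{I_j})F_x(f)$ for all $f$. Taking for $f$ the basis vector $e_1$ of $I$ proves i).

Next fix data at $x'$ with flux $1/2$ and data at $x$ with flux $-1/2$. Let $f$ and $u$ be the corresponding solutions, so that $W(f,u)$ is a polynomial in $z$. For a given $z$, write $f=\alpha_1e_1+\alpha_2e_2$ and $u=\beta_1e_1+\beta_2e_2$. By \eqref{diageq}, $|\alpha_1|^2\ge e^d+|\alpha_2|^2$ and $|\beta_2|^2\ge e^d+|\beta_1|^2$. The Cauchy--Schwarz inequality yields
\[
|W(f,u)|\ge|\alpha_1\beta_2|-|\alpha_2\beta_1|\ge e^d,
\]
with equality if $f=e^{d/2}e_1$ and $u=e^{d/2}e_2$. Thus $d_I$ is the infimum, over all such data, of the positive harmonic functions $\log|W(f,u)|$. Each of them satisfies ii) by Harnack's inequality, and hence so does $d_I$.

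For a positive harmonic function $h$, the Poisson representation shows that $h(E+iy)/y$ is nonincreasing in $y$. The same is then true of $d_I(E+iy)/y$, which tends to $D_I(E)$ as $y\downarrow0$. This is the upper bound in iii). The lower bound follows from Lemma~\ref{vp}\,ii) by dropping the terms with $j\ge2$ in \eqref{Z}.
\end{proof}

\section{An upper bound without time averaging}

In this section $H$ may act on the half-line or on the whole line. We first bound the mass beyond a site $L$ at a single time $t$. The idea is to cut the bond between $L$ and $L+1$ at time $t$, and then to bound the flux through it, energy by energy, by the largest flux that any boundary condition could draw.

\begin{lemma}\label{cut}
Let $\psi$ be a finitely supported unit vector vanishing for $n>1$. Let $I=(0,L)$, where $L\ge2$ is an integer. Let $g(z)=\int h(s)e^{izs}ds$, with $h$ continuous and supported in $[-\sigma,\sigma]$. Then for $t\ge\sigma$ and $y>0$,
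\[
\|e^{-iHt}g(H)\psi\|_{(L,\infty)}\le e^{yt}\sup_{E\in\R}\frac{|g(E+iy)|}{2\sinh d_I(E+iy)} .
\]
\end{lemma}

\begin{proof}
Put $\phi(s)=\int_{-\infty}^sh(r)e^{-iH(s-r)}\psi\,dr$. This function vanishes for $s\le-\sigma$, solves $i\phi'=H\phi+ih\psi$, and satisfies $\phi(t)=e^{-iHt}g(H)\psi$. The mass $P(s)=\|\phi(s)\|^2_{(L,\infty)}$ obeys
\[
P'(s)=2a(L)\Im\big(\phi(s,L)\overline{\phi(s,L+1)}\big)=2F_L(\phi(s)).
\]
Here we use the formula for the flux at an integer to define $F_L$ on arbitrary sequences.

Define $\xi(s,n)$ for $n\le L+1$ as follows. For $s\le t$, let $\xi(s,n)=\phi(s,n)$. For $s>t$, let $\xi(s,L+1)=0$, and let the other components evolve from their values at time $t$ under the self-adjoint Dirichlet restriction of $H$ to $n\le L$. Then $\xi(s)$ is bounded in $\ell^2$. For each $n\le L$, the function $\xi(\cdot,n)$ is continuous, and $i\partial_s\xi=H\xi+ih\psi$ holds at the site $n$ for $s\ne t$. Therefore
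\[
\hat\xi(z,n)=i\int e^{izs}\xi(s,n)\,ds,\qquad z=E+iy,
\]
satisfies $(H-z)\hat\xi=g(z)\psi$ at all sites $n\le L$. Integration by parts and Plancherel's theorem give
\begin{equation}\label{planch}
\begin{split}
e^{-2yt}P(t)&\le\int_{-\infty}^te^{-2ys}P'(s)\,ds\\
&=2\int_\R e^{-2ys}F_L(\xi(s))\,ds=\frac1\pi\int_\R F_L(\hat\xi(E+iy))\,dE .
\end{split}
\end{equation}

The sequence $\hat\xi-g(z)(H-z)^{-1}\psi$ solves the homogeneous equation at the sites $n\le L$. It is square summable at $-\infty$, or obeys the Dirichlet condition, so it is a multiple of $u_-$ on $n\le L+1$. Also, $(H-z)^{-1}\psi$ agrees on $n\ge1$ with some solution $f$. Hence $\hat\xi=g(z)f+\gamma u_-$ on $1\le n\le L+1$, for some $\gamma\in\C$. Whatever the value of $\gamma$, \eqref{det}, \eqref{weyl} and \eqref{gram} show that
\[
F_L(\hat\xi)\le\frac{|g(z)|^2|W(f,u_-)|^2}{4y\|u_-\|_I^2}
\le\frac{|g(z)|^2\|f\|_I^2}{4yD_I(z)^2}
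\le\frac{|g(z)|^2}{4\sinh^2d_I(z)}\;y\|(H-z)^{-1}\psi\|^2 .
\]
Insert this in \eqref{planch} and use $\int y\|(H-E-iy)^{-1}\psi\|^2dE=\pi$.
\end{proof}

Our hypotheses make $d_I$ large only above the set $S$, which may be very irregular. We need a function $g$ that is close to $1$ on $S$ and small wherever $d_I$ can be small. Proposition~\ref{dprop}\,ii) leaves enough room for this.

\begin{lemma}\label{filter}
Let $S\subset\R$ be bounded and nonempty, let $0<\eta\le1/2$, and let $t=(1-\eta)\Lambda$, where $M=\lfloor\eta^2\Lambda/192\rfloor\ge2$. There are $y>0$ and a function $g$ as in Lemma~\ref{cut}, with $\sigma\le t$, such that:
\begin{enumerate}
\item[i)] $0\le g\le1$ on $\R$, and $g\ge1-e^{-M}$ on $S$;
\item[ii)] if $I$ is any interval with $d_I(E+i)\ge\Lambda$ for all $E\in S$, then
\[
e^{yt}\frac{|g(E+iy)|}{2\sinh d_I(E+iy)}\le2e^{-\eta M/8}\qquad\text{for all }E\in\R .
\]
\end{enumerate}
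\end{lemma}

\begin{proof}
Choose
\[
\rho=\frac\eta4,\qquad\omega=\frac6\rho,\qquad\sigma=2M\omega\le\frac{\eta\Lambda}4,\qquad y=\frac M{2\Lambda}\le\frac{\eta^2}{384}.
\]
Then $\sigma\le t$ and
\begin{equation}\label{growth}
y(t+\sigma)\le(1-\tfrac34\eta)M/2 .
\end{equation}
Let $\kappa(z)=B^{-1}\big(\sin(\omega z)/(\omega z)\big)^{2M}$, where $B$ is chosen so that $\int_\R\kappa=1$. Integrating over $|x|\le1/\omega$ and using $\sin^21>1/2$, we see that $B\ge2^{1-M}/\omega$. Thus, for $r\ge\rho$ and $y'\ge0$,
\begin{equation}\label{tail}
\int_{|x|\ge r}|\kappa(x+iy')|\,dx\le e^{\sigma y'}2^M(\omega r)^{1-2M}\le e^{\sigma y'-M}(\rho/r)^2 .
\end{equation}
Let $S_\rho$ be the $\rho$-neighborhood of $S$, and define $g(z)=\int_{S_\rho}\kappa(z-x)\,dx$. This function has the form required in Lemma~\ref{cut}, and i) follows from \eqref{tail} with $y'=0$. Since $g$ has exponential type at most $\sigma$, the Phragm\'en--Lindel\"of principle gives $|g(E+iy)|\le e^{\sigma y}$.

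To prove ii), let $r=\dist(E,S)$ and $d=d_I(E+iy)$. By Proposition~\ref{dprop}\,ii),
\[
d\ge\frac{M/2}{r^2+(1+y)^2}.
\]
Suppose first that $r\le2\rho$. The denominator is then at most $1+\eta/2$, so $d\ge(1-\eta/2)M/2\ge3/4$ and $2\sinh d\ge e^d/2$. By \eqref{growth}, the expression in ii) is at most $2e^{y(t+\sigma)-d}\le2e^{-\eta M/8}$.

If $r>2\rho$, then $\dist(E,S_\rho)\ge r/2$, and \eqref{tail} gives $|g(E+iy)|\le e^{\sigma y-M}(2\rho/r)^2$. Moreover, $\sinh d\ge d\ge(r^2+2)^{-1}$. By \eqref{growth}, the expression in ii) is at most
\[
e^{-M/2}\,(2\rho/r)^2\,(r^2+2)/2\le2e^{-M/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{line}\,i)]
In the half-line case let $\psi=\delta_1$ and $I=(0,L)$. In the whole-line case let $I$ denote either of $(L_1,n_1)$ and $(n_2-1,L_2)$. The claim is trivial if $t=0$ or $S$ is empty. By complex conjugation we may assume that $t>0$. By exhausting $S$ with bounded sets we may assume that it is bounded.

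Put $\eta=(1-v)/2$, and define $\lambda>0$ by
\[
\frac{\sinh\lambda}\lambda=\frac{1-\eta}v=\frac{1+v}{2v}.
\]
The left side is at most $e^\lambda$ and the right side is at least $v^{-1/2}$, so $\lambda\ge\frac12\log(1/v)$. Let $Y=T^{-1}\sinh\lambda$ and $\Lambda=N\lambda$. Then $Yt=(1-\eta)\Lambda$. By Proposition~\ref{dprop}\,i) and iii),
\[
d_I(E+iY)\ge N\arsinh(YT)=\Lambda,\qquad E\in S .
\]
Dividing $H$ and all energies by $Y$, and multiplying $t$ by $Y$, changes neither $d_I$ nor the evolution. So we may assume that $Y=1$.

We claim that the outside norm is at most
\begin{equation}\label{claim}
\|P_{\R\setminus S}\psi\|+6e^{-\eta^3\Lambda/1536}.
\end{equation}
If $\eta^2\Lambda<384$, this number exceeds $1$. Otherwise take $g$ and $M$ from Lemma~\ref{filter}. By part i) of that lemma,
\[
\|(1-g(H))\psi\|\le\|P_{\R\setminus S}\psi\|+e^{-M}.
\]
Now apply part ii) and Lemma~\ref{cut}, after a translation and, for the left side, a reflection. The norm of $e^{-iHt}g(H)\psi$ on each of the at most two outside half-lines is at most $2e^{-\eta M/8}$. The total error is at most $5e^{-\eta M/8}$, and \eqref{claim} follows from $M\ge\eta^2\Lambda/192-1$.

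Since $\eta^3\Lambda\ge\frac1{16}(1-v)^3N\log(1/v)$, we obtain \eqref{maineq} and Theorem~\ref{line}\,i). Finally, \eqref{mainin} holds because $s\mapsto s^2$ has Lipschitz constant $2$ on $[0,1]$.
\end{proof}

\section{Two-sided bounds on wavepacket spreading}

We use the Parseval identity (see \cite[Lemma~3.2]{KKL}), valid in both geometries:
\begin{equation}\label{pars}
\big\langle|(e^{-iHt}\delta_1)(n)|^2\big\rangle_T=\frac1{\pi T}\int_\R|G(n,E+i/T)|^2\,dE,
\end{equation}
where $G(\cdot,z)=(H-z)^{-1}\delta_1$. We estimate the integrand at every energy, in two steps. The first compares the size of $u_+$ with its flux. It is essentially the $m$ function estimate of \cite[Section~2]{KKL}, applied at an arbitrary site.

\begin{lemma}\label{size}
Let $n$ be an integer, and let $z=E'+i/T$ with $|E'-E|\le1/T$. Normalize $u_+$ by $u_+(n)=1$. Then
\begin{equation}\label{sizeeq}
T/6\le F_n(u_+)\,w_n(E,T)\le6T,
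\end{equation}
and for $J=(n,x)$ with $x\le n^+(E,T)$,
\begin{equation}\label{partial}
F_n(u_+)^2\,\|k(n,\cdot\,;E)\|_J^2\le6\|u_+\|_J^2 .
\end{equation}
\end{lemma}

\begin{proof}
The normalization is possible because $F_n(u_+)>0$. Write $f=u_+$. Since $|z-E|D_J(E)\le\sqrt2$, Lemma~\ref{vp}\,i) gives $\|f^n\|_J^2\le6\|f\|_J^2$. By \eqref{fx}, $\Im f^n=-F_n(f)k(n,\cdot\,;E)$, and \eqref{partial} follows.

Now take $J=(n,n^+)$. By \eqref{weyl}, $\|f\|_J^2\le TF_n(f)$, so \eqref{partial} gives the upper bound in \eqref{sizeeq}. For the lower bound, note that $W(f^n,k(n,\cdot\,;E))=1$. By \eqref{gram} at energy $E$,
\[
T^2\le\|f^n\|_J^2\,w_n\le6TF_n(f)\,w_n.\qedhere
\]
\end{proof}

The second step compares fluxes at different points. The inequality in Lemma~\ref{diag} cannot be reversed for $u_+$ alone, but there is a two-sided estimate involving both $u_+$ and $u_-$.

\begin{lemma}\label{pair}
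Let $z=E+i/T$, and let $I=(x,x')$ satisfy $D_I(E)\ge T$, with $x\ge0$ in the half-line case. Then
\[
F_x(u_+)\,|F_{x'}(u_-)|\asymp Z_I(E,T)\,|W(u_+,u_-)|^2 .
\]
If $D_I(E)=T$, then $Z_I(E,T)\asymp1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{dprop}\,iii), $d=d_I(z)\ge\arsinh1$, so $e^{-2d}<1/5$. Write $u_+=\alpha_1e_1+\alpha_2e_2$ and $u_-=\beta_1e_1+\beta_2e_2$. Since $F_{x'}(u_+)\ge0\ge F_x(u_-)$, \eqref{diageq} shows that $|\alpha_2|\le e^{-d}|\alpha_1|$ and $|\beta_1|\le e^{-d}|\beta_2|$. Consequently,
\[
F_x(u_+)\asymp e^d|\alpha_1|^2,\qquad|F_{x'}(u_-)|\asymp e^d|\beta_2|^2,\qquad|W(u_+,u_-)|\asymp|\alpha_1\beta_2| .
\]
By Lemma~\ref{vp}\,ii), $e^{2d}\asymp Z_I$. If $D_I(E)=T$, then $d\le1$ by Proposition~\ref{dprop}\,iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Normalize $u_+(0)=1$. Then $G(n,z)=-u_+(n)$ for $n\ge1$, and $F_0(u_+)=\Im m_+(z)$, where $m_+(z)=\int(E-z)^{-1}d\mu^+(E)$.

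Let $z=E+i/T$. Apply Lemma~\ref{pair} to $(L,L^+)$ and to $(0,L^+)$, and divide. The factors involving $u_-$ cancel, leaving
\begin{equation}\label{ratio}
F_L(u_+)\asymp\frac{F_0(u_+)}{Z_{(0,L^+)}}\asymp\frac T{w_0\,Z_{(0,L^+)}} .
\end{equation}
The last step uses \eqref{sizeeq}. By \eqref{pars} and \eqref{weyl}, the left side of \eqref{out} equals $\frac1\pi\int F_L(u_+)\,dE$, so \eqref{out} is proved. By homogeneity, \eqref{sizeeq} also gives $|u_+(n)|^2\asymp F_n(u_+)w_n/T$. Together with \eqref{ratio} for $L=n$ and \eqref{pars}, this proves \eqref{site}.

Let $q(E)$ be the integrand in \eqref{in}. Suppose that $z=E'+i/T$ and $|E-E'|\le1/T$. Use \eqref{partial} with $n=0$ and $x=\min\{L,L_T(E)\}$, and bound one of the two factors $F_0(u_+)$ from below by \eqref{sizeeq}. The result is
\[
T^{-1}\|u_+\|_L^2\ge\tfrac1{36}\,q(E)\,\Im m_+(z).
\]
We may take the supremum over these $E$, and therefore
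\[
T^{-1}\|u_+\|_L^2\ge\frac1{36}\int_{|E-E'|\le1/T}\frac{T^{-1}q(E)}{(E-E')^2+T^{-2}}\,d\mu^+(E).
\]
Integrating in $E'$ and using \eqref{pars}, we find that the left side of \eqref{in} is at least $\frac1{72}\int q\,d\mu^+$.

For the opposite inequality we quote \cite[Theorem~1.3]{KKL}: for every Borel set $U$,
\[
\big\langle\|e^{-iH_+t}P_U\delta_1\|_L^2\big\rangle_T\le C\int_U\frac{\|u_0(\cdot,E)\|_L^2}{w_0(E,T)}\,d\mu^+(E)
\]
with a universal $C$. Its proof applies under our assumptions. Indeed, the eigenfunction expansion and the Cauchy--Schwarz inequality bound the left side by $\frac4T\int_U\|u_0\|_L^2\,\Im m_+(E+i/T)\,d\mu^+$, and one then uses \eqref{sizeeq}. Take $U=\{E\mid L_T(E)>L\}$. The remaining vector $P_{\R\setminus U}\delta_1$ has squared norm $\int_{\R\setminus U}q\,d\mu^+$, and the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}\,ii)]
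Let $z=E+i/T$ and normalize $|W(u_+,u_-)|=1$, so that $|G(n,z)|=|u_-(1)u_+(n)|$ for $n\ge1$. Lemma~\ref{size} and its reflected version give
\[
|u_+(n)|^2\asymp F_n(u_+)\,w_n/T,\qquad|u_-(1)|^2\asymp|F_0(u_-)|\,w^-/T .
\]
Lemma~\ref{pair}, applied to $(n,n^+)$, $(0^-,0)$ and $(0^-,n^+)$, gives
\begin{gather*}
F_n(u_+)|F_{n^+}(u_-)|\asymp1,\qquad F_{0^-}(u_+)|F_0(u_-)|\asymp1,\\
F_{0^-}(u_+)|F_{n^+}(u_-)|\asymp Z_{(0^-,n^+)} .
\end{gather*}
Hence $|G(n,z)|^2\asymp w^-w_n/(T^2Z_{(0^-,n^+)})$, and \eqref{pars} applies.
\end{proof}

\section{Moments and examples}

\begin{proof}[Proof of Corollary~\ref{mom}]
The Dyson expansion in the off-diagonal part of $H_+$ shows that $|(e^{-iH_+t}\delta_1)(n)|\le\sum_{j\ge n-1}(2A|t|)^j/j!$. Combined with unitarity, this gives the usual ballistic bound $M_{2p}(t)\le C(1+|t|)^{2p}$.

i) Apply Theorem~\ref{main} with $T=2t/N$, so that $v=1/2$. For all integers $L\ge0$,
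\[
\|e^{-iH_+t}\delta_1\|^2_{(L,\infty)}\le2\mu^+(\{E\mid L_T^N(E)>L\})+2\varepsilon_N(\tfrac12)^2 .
\]
Let $R=\lceil t^2\rceil$. Multiply by $(L+1)^p-L^p$ and sum over $0\le L<R$. Since $n^p\le\min\{n,R\}^p+n^{2p}/R^p$, we obtain
\[
M_p(t)\le2\int\lceil L_T^N\rceil^p\,d\mu^++2\varepsilon_N(\tfrac12)^2R^p+R^{-p}M_{2p}(t).
\]
The last two terms are bounded if $N\ge C\log t$ with $C$ large. As $L_T^N\ge1$, they can be absorbed in the first.

ii) Suppose that $L_T/T\to0$ in $\mu^+$-measure. Fix $\gamma>0$ and $0<v<1$. Theorem~\ref{main} with $N=1$, $T=t/v$ and $L=\lfloor\gamma t\rfloor$ gives
\[
\limsup_{t\to\infty}\|e^{-iH_+t}\delta_1\|_{(L,\infty)}\le\varepsilon_1(v).
\]
Letting $v\to0$, we see that the limit is zero. By the Cauchy--Schwarz inequality,
\[
M_p(t)\le(\gamma t)^p+\|e^{-iH_+t}\delta_1\|_{(L,\infty)}M_{2p}(t)^{1/2}.
\]
Since $\gamma$ is arbitrary, $M_p(t)=o(t^p)$.

Conversely, suppose that for some $\gamma>0$ and arbitrarily large $T$, the set $U=\{E\mid L_T(E)\ge2\gamma T\}$ satisfies $\mu^+(U)\ge\gamma$. Let $I=(0,2\gamma T)$ and $J=(\gamma T,2\gamma T)$. Take $z=E'+i/T$, where $|E'-E|\le1/T$ for some $E\in U$. By Proposition~\ref{dprop}\,ii) and iii), $d_I(z)\le5d_I(E+i/T)\le5$. On the other hand, $D_{(n-1/2,n+1/2)}=1/(2|a(n)|)$ at every energy, so Proposition~\ref{dprop}\,i) gives $d_J(z)\ge\gamma/(4A)$ for large $T$. Hence $D_J(z)^2\ge\theta D_I(z)^2$, with $\theta=\theta(\gamma,A)\in(0,1)$.

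Consider $\|\cdot\|_J^2$ and $\|\cdot\|_I^2$ as forms on the space of solutions. The two eigenvalues of the first relative to the second are at most $1$, and by \eqref{gram} their product is at least $\theta$. So both are at least $\theta$. With $u_+(0)=1$, it follows that
\[
\|u_+\|^2_{(\gamma T,\infty)}\ge\theta\|u_+\|^2_{(0,\infty)}=\theta T\,\Im m_+(z).
\]
Integrate in $E'$ over the $1/T$-neighborhood of $U$. By \eqref{pars}, the averaged mass beyond $\gamma T$ is at least $\theta\mu^+(U)/2$. Thus $\langle M_p\rangle_T\ge\frac12\theta\gamma(\gamma T)^p$ for arbitrarily large $T$, which rules out $M_p(t)=o(t^p)$.
\end{proof}

The following examples justify the remarks on sharpness in the introduction.

\medskip
\noindent{\it Example 1: the free operator.} Let $a\equiv1$ and $b\equiv0$. For $E=2\cos\varphi\in(-2,2)$ we have $k(m,n;E)=\sin((n-m)\varphi)/\sin\varphi$. Hence $D_I(E)=|I|(4-E^2)^{-1/2}+O(1)$ uniformly in $I$, and $L_T^N(E)/(NT)\to\sqrt{4-E^2}$ as $T\to\infty$, uniformly in $N$. Fix $0<\gamma<2$ and $v>0$, put $t=vNT$ and $L=\lfloor\gamma t\rfloor$, and let $N,T\to\infty$. Then
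\begin{align*}
\mu^+(S)&\to\mu^+\big(\{\sqrt{4-E^2}\le\gamma v\}\big),\\
\|e^{-iH_+t}\delta_1\|_L^2&\to\mu^+\big(\{\sqrt{4-E^2}\le\gamma\}\big).
\end{align*}
The second limit is the standard velocity distribution of the free particle. So \eqref{mainin} becomes an equality in the limit as $v\uparrow1$, and for $v>1$ it cannot hold with an error that tends to zero with $1/N$.

Next take $T=1/2$. Each interval $(n-\frac12,n+\frac12)$ has $D=T$, so $S=\R$ for $L=N+1$. As $t\downarrow0$, the left side of \eqref{maineq} is asymptotic to $t^{N+1}/(N+1)!$. Thus the exponent of $v$ in $\varepsilon_N$ cannot exceed $N+1$.

\medskip
\noindent{\it Example 2: the additive error.} Let $\mu_0$ be a probability measure with a smooth density supported in $[-1,1]$. Let $H_+$ be the Jacobi matrix with spectral measure $\mu^+=(1-R^{-5})\mu_0+R^{-5}\delta_R$. As $R\to\infty$, the moments of $\mu^+$ of order at most four converge to those of $\mu_0$. Hence $b(1),b(2)$ converge, and $a(1),a(2)$ converge to limits in $(0,1]$. For large $R$,
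\[
D_{(0,3)}(R)\ge|k(1,3;R)|=\frac{|R-b(2)|}{a(1)a(2)}\ge\frac R2 .
\]
With $T=R/2$, this gives $\mu^+(\{L_T\le3\})\ge R^{-5}$. But for $t=\sqrt R$ and $n\le3$,
\[
(e^{-iH_+t}\delta_1)(n)=\int e^{-iEt}u_0(n,E)\,d\mu^+(E)=O(R^{-3}),
\]
because the contribution of $\mu_0$ decays faster than any power of $t$. So $\|e^{-iH_+t}\delta_1\|_3^2/\mu^+(\{L_T\le3\})\to0$, although $t/T\to0$.

\medskip
\noindent{\it Example 3: one interval does not control moments.} Fix $K>2$. Let $b\equiv0$, and let $a(n)=1$ except that $a(n_j)=n_j^{-K}$ at the sites $n_j=2^{2^j}$. Since $D_{(0,n_j+1)}\ge n_j^K$, we have $\sup_EL_T(E)=O(T^{2/K})$.

We bound the moments from below as in \cite{DT1}. Let $|E|\le1$, $z=E+i/T$ and $n=\lceil T\rceil$. The matrix taking $(f(1),a(0)f(0))$ to $(f(n+1),a(n)f(n))$ has determinant $1$. It is a product of $O(\log\log T)$ free stretches of bounded norm and of single steps of norm $O(n_j^K)$ with $n_j\le n$. As $\prod_{n_j\le n}n_j\le n^2$, this matrix and its inverse have norm at most $T^{3K}$ for large $T$. Hence $|G(n,z)|^2+|G(n+1,z)|^2\ge T^{-6K}$, and \eqref{pars} gives $\langle M_p\rangle_T\ge\frac2\pi T^{p-6K-1}$. For large $p$, this exceeds $\int L_T^p\,d\mu^+$ by a power of $T$.

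\section{Multidimensional problems}

The reduction in \cite[Section~7]{KKL} carries our upper bounds to higher dimensions. Let $H=\Delta+V$ on $\ell^2(\Z^d)$, with $V$ real and bounded. Orthonormalizing $\delta_0,H\delta_0,H^2\delta_0,\dots$ represents $H$ on the cyclic subspace of $\delta_0$ as a bounded Jacobi matrix $H_+$, and $\mu^+$ is then the spectral measure of $\delta_0$. The first $L$ basis vectors are supported in the ball $\{|x|_1<L\}$. Therefore the norm of $e^{-iHt}\delta_0$ outside this ball is at most $\|e^{-iH_+t}\delta_1\|_{(L,\infty)}$, and Theorem~\ref{main} gives the following strengthening of \cite[Theorem~7.1]{KKL}.

\begin{theorem}
Let $L_T^N(E)$ be the scales of this Jacobi matrix. For $T>0$, integers $L,N\ge1$ and $v=|t|/(NT)<1$,
\[
\sum_{|x|_1<L}|(e^{-iHt}\delta_0)(x)|^2\ge\mu^+(\{E\mid L_T^N(E)\le L\})-2\varepsilon_N(v).
\]
\end{theorem}

For the same reason, the bound of Corollary~\ref{mom}\,i) holds for the moments of the position operator on $\Z^d$.

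\end{document}
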